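# Unsatisfied edges in the planar spin glass do not percolate: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Tessler proved that, in every translation-invariant state of the Edwards–Anderson spin glass on $\mathbb Z^2$ at low temperature, the unsatisfied dual edges form only finite components. We give a one-page proof that works at every temperature: the unsatisfied edges are stochastically dominated by independent fair coins, so Harris's theorem applies. We also give a second short proof, independent of the first, which uses no outside theorem. At low temperature it removes the assumption of translation invariance and gives exponential decay.

## 1. Introduction

### The model

The edges of $\mathbb Z^2$ carry i.i.d. standard normal couplings $w_e$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation over $w$.

For a finite $\Lambda\subset\mathbb Z^2$, let $E_\Lambda$ be the set of edges with at least one endpoint in $\Lambda$, and let $\partial\Lambda$ be the set of sites outside $\Lambda$ with a neighbour in $\Lambda$. Given $\tau\in\{\pm1\}^{\partial\Lambda}$, the Gibbs measure $\mu^\tau_{\Lambda,w}$ lives on the configurations $\sigma\in\{\pm1\}^{\Lambda\cup\partial\Lambda}$ that equal $\tau$ on $\partial\Lambda$. It gives them probabilities proportional to $e^{-\beta H_\Lambda(\sigma)}$, where
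$$H_\Lambda(\sigma)=-\sum_{xy\in E_\Lambda}w_{xy}\sigma_x\sigma_y .$$
For $\beta=\infty$ we take the limit as $\beta\to\infty$, which is the uniform measure on the minimizers of $H_\Lambda$.

An *EA$_\beta$ distribution* is a joint law $\nu$ of $(w,\sigma)$, with $\sigma\in\{\pm1\}^{\mathbb Z^2}$, such that:

- the couplings are i.i.d. standard normal;
- for every finite $\Lambda$, given $w$ and the spins outside $\Lambda$, the spins in $\Lambda$ have law $\mu_{\Lambda,w}^{\sigma_{\partial\Lambda}}$.

The case $\beta=\infty$ covers the ground states of [2].

An edge $xy$, and the dual edge crossing it, is *unsatisfied* if $w_{xy}\sigma_x\sigma_y<0$. Let $U$ be the set of unsatisfied edges and $U^*$ the corresponding subgraph of the dual lattice.

### Previous work

**Theorem (Berger–Tessler [2]).** *There is $\beta^*<\infty$ such that, for every $\beta\in(\beta^*,\infty]$ and every translation-invariant EA$_\beta$ distribution, almost surely all components of $U^*$ are finite.*

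The case $\beta=\infty$ first appeared in [1]. The proof in [2] is the only one I know of. It proceeds as follows.

1. It bounds the weights of lattice animals and the number of unsatisfied cycles.
2. It extracts an invariant spanning forest of $U^*$ by a loop-erasing process with Poisson clocks.
3. It excludes trees with three or more ends by the Burton–Keane argument.
4. It excludes two-ended trees by a Peierls argument.
5. It excludes one-ended trees by a further Peierls argument, using a theorem of Bramson, Zeitouni and Zerner and the five colour theorem.

Berger and Tessler also ask whether there is a critical temperature for percolation of $U^*$.

### What is new

Let $P_{1/2}$, with expectation $E_{1/2}$, be the law of the random edge set that contains each edge independently with probability $1/2$. For a dual vertex $v$, let $A_R(v)$ be the event that the duals of the edges in the set connect $v$ to a dual vertex at distance at least $R$. All distances are in the maximum norm.

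Each of the following two theorems implies the Berger–Tessler theorem in full.

**Theorem 1.** *Let $\beta\in[0,\infty]$ and let $\nu$ be a translation-invariant EA$_\beta$ distribution. For every increasing event $A$ that depends on finitely many edges,*
$$\nu(U\in A)\le P_{1/2}(A).$$
*Consequently, $\nu$-almost surely all components of $U^*$ are finite.*

So, for translation-invariant states on the square lattice, there is no critical temperature.

**Theorem 2.** *There are $\beta^*<\infty$ and $n\in\mathbb N$ such that, for every $\beta\in(\beta^*,\infty]$, every EA$_\beta$ distribution $\nu$, translation invariant or not, and every dual vertex $v$,*
$$\nu\big(U\in A_{kn}(v)\big)\le 2^{-k}\qquad\text{for all }k\ge2 .$$
*Consequently, $\nu$-almost surely all components of $U^*$ are finite.*

Theorem 1 is proved in Section 2, with no geometric analysis of $U^*$ at all. Its last step uses a classical fact about independent percolation.

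**Harris's theorem [4].** *Bond percolation on the square lattice with parameter $1/2$ almost surely has no infinite component.*

A result for all temperatures cannot avoid this fact, which is its case $\beta=0$. The low-temperature theorem does not need it: the proof of Theorem 2 in Section 3 uses neither Harris's theorem nor Section 2. Neither proof uses spanning forests, ends of trees, mass transport or colourings.

### Two elementary facts

**Flipping spins.** For $D\subset\Lambda$, let $\delta D$ be the set of edges with exactly one endpoint in $D$. Flipping the spins in $D$ changes $H_\Lambda(\sigma)$ by
$$2\sum_{xy\in\delta D}w_{xy}\sigma_x\sigma_y. \tag{1}$$

**The Chebyshev–Harris inequality.** If $f$ is increasing and $g$ is decreasing, both bounded functions of finitely many independent real random variables, then
$$E[fg]\le E[f]\,E[g]. \tag{2}$$
For one variable $X$, expand $E[(f(X)-f(X'))(g(X)-g(X'))]\le0$, where $X'$ is an independent copy of $X$. The general case follows by integrating out one variable at a time.

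## 2. Proof of Theorem 1

**Step 1. With a fixed boundary condition, larger sets of unsatisfied edges are less likely.**

Fix $\Lambda$ and $\tau$, and put $U_\Lambda=U\cap E_\Lambda$. Define a probability distribution on subsets $S\subset E_\Lambda$ by
$$\rho(S)=\mathbb E\,\mu^\tau_{\Lambda,w}(U_\Lambda=S).$$
We claim that $\rho$ is a decreasing function of $S$.

Suppose first that $\beta<\infty$. Condition on the absolute values $|w_e|$. The signs of the couplings remain independent and fair. For each of the $2^{|\Lambda|}$ configurations $\sigma$, exactly one of the $2^{|E_\Lambda|}$ choices of signs gives $U_\Lambda=S$. For that choice, $w_{xy}\sigma_x\sigma_y=J^S_{xy}$, where
$$J^S_e=\begin{cases}-|w_e|,& e\in S,\\ +|w_e|,& e\notin S.\end{cases}$$
Every configuration arises from $\sigma$ by flipping a unique set $D\subset\Lambda$. Computing the Gibbs probability of $\sigma$ from (1), and summing over $\sigma$, we get
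$$\rho(S)=2^{|\Lambda|-|E_\Lambda|}\;\mathbb E\Bigg[\bigg(\sum_{D\subset\Lambda}\exp\Big(-2\beta\sum_{e\in\delta D}J^S_e\Big)\bigg)^{-1}\Bigg].$$
Enlarging $S$ can only lower each $J_e^S$, so it can only lower $\rho(S)$. The claim for $\beta=\infty$ follows by bounded convergence.

Thus $2^{|E_\Lambda|}\rho$ is a decreasing probability density with respect to $P_{1/2}$. By (2), every increasing function $F$ on subsets of $E_\Lambda$ satisfies
$$\mathbb E\,\mu^\tau_{\Lambda,w}\big[F(U_\Lambda)\big]\le E_{1/2}[F]. \tag{3}$$

**Step 2. An arbitrary boundary condition costs a factor $2^{|\partial\Lambda|}$.**

Under $\nu$ the boundary spins may depend on $w$, so we sum over all their possible values. For increasing $F\ge0$, the Gibbs property and (3) give
$$E_\nu\big[F(U_\Lambda)\big]\le\sum_\tau\mathbb E\,\mu^\tau_{\Lambda,w}\big[F(U_\Lambda)\big]\le2^{|\partial\Lambda|}\,E_{1/2}[F]. \tag{4}$$

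**Step 3. Translation invariance removes this factor.**

After a translation, we may assume that $A$ depends only on edges with both endpoints in $\{1,\dots,L\}^2$. Put $p=P_{1/2}(A)$ and $q=\nu(U\in A)$.

Tile $\Lambda=\{1,\dots,kL\}^2$ by $k^2$ translates of this square, and let $X$ count how many of the corresponding translates of $A$ occur. Then $X$ is an increasing function of the edge set. Under $\nu$ its mean is $k^2q$. Under $P_{1/2}$ it is binomial with parameters $k^2$ and $p$.

For $t>0$, Jensen's inequality and (4) give
$$e^{tk^2q}\le E_\nu\big[e^{tX}\big]\le2^{4kL}\big(1+(e^t-1)p\big)^{k^2}\le2^{4kL}\,e^{k^2(e^t-1)p}.$$
Take logarithms, divide by $k^2$ and let $k\to\infty$. This gives $tq\le(e^t-1)p$. Dividing by $t$ and letting $t\downarrow0$ gives $q\le p$, which is the first assertion.

Finally, $A_R(v)$ is increasing and depends on finitely many edges. Hence
$$\nu(v\text{ lies in an infinite component of }U^*)\le\lim_{R\to\infty}P_{1/2}\big(A_R(v)\big)=0,$$
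by Harris's theorem on the dual lattice. There are countably many $v$, so the proof is complete. ∎

**Remark.** The only property of the normal law used above is that it is symmetric with no atom at $0$. So Theorem 1 also holds for $\pm1$ couplings.

## 3. A second proof, with no outside theorem

We now prove Theorem 2. In a ground state, an unsatisfied path is a shortest path. There are only polynomially many shortest paths, and they are very likely to be blocked by a local obstacle. A block argument then extends the conclusion to low temperatures.

We identify dual vertices with faces of $\mathbb Z^2$, and dual edges with the edges they cross. A *path* means a self-avoiding dual path. The *weight* of an edge is $|w_e|$, and the weight $W(\gamma)$ of a set of edges $\gamma$ is the sum of their weights. The following notions depend only on $w$.

- An $n$-step path is *minimal* if no $n$-step path with the same endpoints has smaller weight.
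- An edge is *heavy* if, at one of its endpoints, its weight exceeds the total weight of the other three edges.
- A face is *frustrated* if the product of the couplings on its four sides is negative. It is a *dead end* if it is frustrated and has at least two heavy sides.
- An $n$-step path is *admissible* if it is minimal and none of its $n-1$ interior faces is a dead end.

Almost surely, distinct finite edge sets have distinct weights. So at most $(2n+1)^2$ minimal $n$-step paths start at a given face, one for each possible endpoint.

**Lemma 3.** *Let $\Lambda$ contain all sites within distance $n$ of a face $v$, and let $\sigma$ minimize $H_\Lambda$ for some boundary condition. Then every unsatisfied $n$-step path $\gamma$ from $v$ is admissible.*

*Proof.* Let $\gamma'$ be an $n$-step path with the same endpoints. The symmetric difference $\gamma\triangle\gamma'$ has even degree at every face, so it is an edge-disjoint union of dual cycles. It therefore equals $\delta D$, where $D\subset\Lambda$ is the set of sites enclosed by an odd number of these cycles. By (1),
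$$0\le\sum_{xy\in\gamma\triangle\gamma'}w_{xy}\sigma_x\sigma_y\le W(\gamma'\setminus\gamma)-W(\gamma\setminus\gamma')=W(\gamma')-W(\gamma).$$
So $\gamma$ is minimal.

Suppose an interior face of $\gamma$ is a dead end. Its heavy sides are satisfied, since otherwise flipping one corner would lower the energy. Since the face is frustrated, it has an odd number of unsatisfied sides. It therefore has exactly one. But $\gamma$ crosses two of its sides, a contradiction. ∎

**Lemma 4.** *There is $r\ge1$ such that, for every face $v$ and every $n\ge2$,*
$$\mathbb P(\text{some admissible $n$-step path starts at }v)\le(2n+1)^2\,2^{(3-n)/r}.$$

*Proof.* Put $h(s)=1-\frac12\mathbb P(|w_e|>s)^2$, so that $0<h(s)<1$ for all $s$. Let $Z$ be the total weight of ten distinct edges. By bounded convergence, we can choose $r\ge1$ with $\mathbb E[h(Z)^r]\le8^{-9}$.

Fix an $n$-step path $\gamma$ from $v$. Choose $m=\lceil(n-1)/9\rceil$ of its interior faces that are congruent modulo $3\mathbb Z^2$. Twelve edges touch the corners of each chosen face, and these $m$ sets of twelve edges are disjoint.

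At the $i$th chosen face, let $a_i$ and $b_i$ be the weights of the two sides that are not in $\gamma$. Let $Z_i$ be the total weight of the other ten edges. If $a_i,b_i>Z_i$, then both of these sides are heavy, because each has an endpoint that is not on the other.

Given all the weights, the chosen faces are frustrated independently, each with probability $1/2$. Writing $M_\gamma$ for the indicator that $\gamma$ is minimal, we obtain
$$\mathbb P(\gamma\text{ is admissible})\le\mathbb E\Big[M_\gamma\prod_{i=1}^m\big(1-\tfrac12\mathbf 1_{\{a_i,b_i>Z_i\}}\big)\Big].$$
Condition on all weights other than the $a_i$ and $b_i$. This fixes the $Z_i$. The indicator $M_\gamma$ is increasing in the $a_i$ and $b_i$, since they are weights of edges outside $\gamma$. The product is decreasing in them, and its conditional mean is $X_\gamma=\prod_{i=1}^m h(Z_i)$. So (2) gives
$$\mathbb P(\gamma\text{ is admissible})\le\mathbb E[M_\gamma X_\gamma].$$

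The $Z_i$ are independent copies of $Z$, so $\mathbb E[X_\gamma^r]\le8^{-9m}\le8^{1-n}$. There are at most $4^n$ paths $\gamma$, and almost surely $\sum_\gamma M_\gamma\le(2n+1)^2$. Hence
$$\sum_\gamma\mathbb E[M_\gamma X_\gamma]\le(2n+1)^2\,\mathbb E\Big[\max_\gamma X_\gamma\Big]\le(2n+1)^2\Big(\sum_\gamma\mathbb E[X_\gamma^r]\Big)^{1/r}\le(2n+1)^2\,2^{(3-n)/r}.\qquad∎$$

*Proof of Theorem 2.* For a face $z$, let $\Lambda_z$ be the set of sites within distance $2n$ of $z$. Let $B_z$ be the event that some unsatisfied $n$-step path starts within distance $n$ of $z$. This event depends only on $U\cap E_{\Lambda_z}$. Put
$$Y_z(\beta)=\max_\tau\ \mu^\tau_{\Lambda_z,w}(B_z).$$
This is a function of the couplings on $E_{\Lambda_z}$, and its law does not depend on $z$. By Lemmas 3 and 4,
$$\mathbb E\,Y_z(\infty)\le(2n+1)^4\,2^{(3-n)/r}.$$
Fix $n$ so large that this is less than $\varepsilon=8^{-25}$. The maximum is over finitely many $\tau$, so $Y_z(\beta)\to Y_z(\infty)$ as $\beta\to\infty$. By bounded convergence, there is $\beta^*<\infty$ with $\mathbb E\,Y_z(\beta)<\varepsilon$ for all $\beta\in(\beta^*,\infty]$.

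Let $\nu$ be an EA$_\beta$ distribution for such a $\beta$. If $z_1,\dots,z_j$ are distinct and congruent modulo $5n\mathbb Z^2$, then the sets $E_{\Lambda_{z_i}}$ are disjoint. Applying the Gibbs property in each box in turn, and then the independence of the couplings, gives
$$\nu(B_{z_1}\cap\dots\cap B_{z_j})\le\mathbb E\prod_{i=1}^jY_{z_i}(\beta)\le\varepsilon^j. \tag{5}$$

Partition the faces into blocks $z+\{0,\dots,n-1\}^2$, indexed by $z\in v+n\mathbb Z^2$. Suppose that $U\in A_{kn}(v)$ with $k\ge2$. The component of $v$ then has diameter at least $2n$, so each of its faces starts an unsatisfied $n$-step path. Thus $B_z$ occurs for every block that the component meets.

These blocks contain a self-avoiding $k$-step nearest-neighbour walk of blocks starting at the block of $v$. There are at most $4^k$ such walks. Each contains at least $k/25$ blocks whose indices are congruent modulo $5n\mathbb Z^2$. By (5),
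$$\nu\big(U\in A_{kn}(v)\big)\le4^k\varepsilon^{k/25}=2^{-k}.$$
Letting $k\to\infty$ shows that the component of each $v$ is almost surely finite. ∎

## 4. Sources of the ideas

None of the results mentioned here is used in the proofs.

Step 1 rests on the gauge symmetry of spin glasses, for which, as for frustration, see Toulouse [9]. Machta, Newman and Stein [7] used related comparisons between product measures and the law of the couplings given the spins, in the Sherrington–Kirkpatrick model. Steps 2 and 3 are a form of the surface-versus-volume argument behind the Gibbs variational principle [6].

The link between unsatisfied paths and shortest paths underlies the matching method for planar ground states [3]. Heavy edges are the "super-satisfied" bonds of Newman and Stein [8]. Lemma 4 is in the spirit of the pattern theorems for first-passage geodesics [10, 5]. The block argument is standard.

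## References

1. N. Berger and R. J. Tessler, *Geometry and dynamics in zero temperature statistical mechanics models*, arXiv:1008.5279 (2010).
2. N. Berger and R. J. Tessler, *No percolation in low temperature spin glass*, Electron. J. Probab. **22** (2017), paper no. 88, 19 pp.; arXiv:1610.02647. Our description of the proof follows the arXiv version of October 2016.
3. I. Bieche, R. Maynard, R. Rammal and J. P. Uhry, *On the ground states of the frustration model of a spin glass by a matching method of graph theory*, J. Phys. A **13** (1980), 2553–2576.
4. T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. **56** (1960), 13–20.
5. A. Jacquet, *Geodesics in first-passage percolation cross any pattern*, arXiv:2204.02021 (2022).
6. O. E. Lanford and D. Ruelle, *Observables at infinity and states with short range correlations in statistical mechanics*, Comm. Math. Phys. **13** (1969), 194–215.
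7. J. Machta, C. M. Newman and D. L. Stein, *Percolation in the Sherrington–Kirkpatrick spin glass*, in *In and Out of Equilibrium 2*, Progr. Probab. **60**, Birkhäuser (2008), 527–542; arXiv:0710.1399.
8. C. M. Newman and D. L. Stein, *Are there incongruent ground states in 2D Edwards–Anderson spin glasses?*, Comm. Math. Phys. **224** (2001), 205–218.
9. G. Toulouse, *Theory of the frustration effect in spin glasses: I*, Commun. Phys. **2** (1977), 115–119.
10. J. van den Berg and H. Kesten, *Inequalities for the time constant in first-passage percolation*, Ann. Appl. Probab. **3** (1993), 56–80.
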